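\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\dev}{\operatorname{dev}}

\title{Optimal Implicit Dictionaries with $O(1)$ Moves in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dictionary is \emph{implicit} if it stores its $n$ keys in an array of $n$ slots and keeps nothing else. Borodin, Fich, Meyer auf der Heide, Upfal, and Wigderson conjectured that a comparison-based implicit dictionary that moves only $O(1)$ keys per update needs $n^{\Omega(1)}$ comparisons per search. Franceschini and Munro refuted this for an amortized count of moves.

We show that the conjecture fails even when every single update is limited to $O(1)$ moves, and that the limit costs nothing in running time. We construct a deterministic implicit dictionary that:
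\begin{itemize}
\item performs searches, insertions, and deletions in $O(\log n)$ worst-case time;
\item writes to $O(1)$ array slots per update in the worst case;
\item remembers only the array and its length between operations.
\end{itemize}
Both bounds are optimal. The construction carries the partner swaps of Bender, Kuszmaul, and Zhou from randomized hash tables to the comparison model.
\end{abstract}

\section{Introduction}

Since the work of Munro and Suwanda in 1980 \cite{MS80}, the \emph{implicit dictionary problem} has been the standard test of how much structure can be stored in the order of a set of keys. An implicit dictionary keeps $n$ keys in the first $n$ slots of an array. It has no pointers and no free slots, and it must support searches, insertions, and deletions using only comparisons.

Most work on the problem concerns running time. The first solutions took polynomial time per update \cite{MS80}. This fell to $n^{o(1)}$ \cite{Fre83}, then to $O(\log^2 n)$ \cite{Mun86}, and then to $O(\log^2 n/\log\log n)$ \cite{FGMP02}. Franceschini and Grossi finally reached $O(\log n)$, both amortized \cite{FG06} and in the worst case \cite{FG03}.

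A second resource is the number of \emph{moves}, meaning writes to the array. A search tree never needs to move a stored key, but an implicit dictionary has no other way to record anything. The usual encoding of a pointer uses $\Theta(\log n)$ pairs of keys, so rewriting one pointer already costs $\Theta(\log n)$ moves. Borodin, Fich, Meyer auf der Heide, Upfal, and Wigderson \cite{BFMUW88} proved that if an update uses $O(1)$ comparisons and moves, then searches take $n^{\Omega(1)}$ time. As recounted in \cite{FM06}, they conjectured that the same holds if only the moves are limited. Franceschini and Munro \cite{FM06} answered with a dictionary whose updates take $O(\log n)$ \emph{amortized} time and $O(1)$ \emph{amortized} moves.

Amortization allows a dictionary to stop occasionally and reorganize itself. This leaves the worst-case form of the question: can searches stay fast if \emph{no} update may move more than $O(1)$ keys? To our knowledge, the best bound on moves for a dictionary with logarithmic worst-case time has been the $O(\log n)$ implied by the running time of \cite{FG03}.

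\paragraph{Ordered partner tables: Logarithmic time with $O(1)$ moves.}
We settle the question.

\begin{theorem}\label{thm:main}
There is a deterministic comparison-based dictionary for distinct keys with the following guarantees.
\begin{itemize}[nosep]
\item \textbf{No extra space:} between operations, its state consists of $n$ and an array of its $n$ keys.
\item \textbf{Logarithmic time:} membership, predecessor, and successor queries, insertions, and deletions take $O(\log n)$ time in the worst case.
\item \textbf{Constant movement:} each insertion or deletion makes $O(1)$ moves in the worst case, and queries make none.
\end{itemize}
\end{theorem}

Locating a key takes $\Omega(\log n)$ comparisons and an insertion makes at least one move, so only the constants can be improved. We make no attempt to keep them small.

Our starting point is \emph{partner hashing}, due to Bender, Kuszmaul, and Zhou \cite{BKZ25}. There, each key has a logical home that can be computed from the key itself. If two keys are swapped, each one names the slot where the other belongs. A single swap therefore writes $\Theta(\log n)$ bits.

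Two obstacles arise in the comparison model. First, there is no hash function to assign keys to balanced bins. We cut the sorted order into short intervals and reassign intervals to bins in the background. This must be done against an adversary who can delete the very keys that separate the intervals. Second, computing a home now takes $\Theta(\log n)$ time, so an operation can afford to follow only $O(1)$ swaps. We apply the binning twice, in such a way that each small bin has at most one key that may have been swapped away.

\subsection{Other related work}

Brodal, Nielsen, and Truelsen \cite{BNT15} studied moves in \emph{strictly implicit} priority queues, which store only the array and its length. They gave one queue with $O(1)$ amortized moves and one with $O(\log n)$ worst-case moves. Theorem~\ref{thm:main} gives a strictly implicit queue with $O(1)$ worst-case moves and $O(\log n)$ worst-case time. Their queues also insert in $O(1)$ time, and we do not settle their question of combining that feature with $O(1)$ worst-case moves. For static implicit tables in which keys may be hashed, see \cite{Yao81,FN93,He26}.

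We use several earlier ideas. From \cite{BKZ25} we take partner swaps, the separation of logical and physical layouts, bins with a backyard, and the device of simulating an update before applying it. Swapped keys whose homes are found by searching appeared earlier in static multikey tables \cite{FMNSSS91}. Storing a bit in a pair of keys is classical \cite{Mun86}, as is resizing with segments of doubly exponential size \cite{Fre83}. Always serving the most unbalanced bin is the cup-game strategy of \cite{DS87,LO88}. The only result that we use as a black box is worst-case list labeling \cite{Wil92}.

\section{Preliminaries}

\paragraph{Implicit dictionaries.}
Keys are distinct elements of a totally ordered set, and can only be compared and copied. During an operation we may hold $O(1)$ keys and $O(1)$ words of $O(\log n)$ bits, with unit-cost arithmetic. We assume that inserted keys are absent and deleted keys are present, since a search can check this. Logarithms are base $2$.

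\paragraph{Tables and pockets.}
We build the dictionary from components that can hand a few keys to their owner for storage elsewhere. A \emph{table of capacity $M$} keeps each key either in its \emph{main array}, which is a full prefix of $M$ available slots, or in one of a number of \emph{pockets}. A pocket holds at most one key. The owner tells the table the length of the main array and which pockets are occupied, and carries out its reads and writes to pockets. A table supports:
\begin{itemize}[nosep]
\item $\op{Search}(q)$, which reports whether $q$ is present and returns the nearest key on each side of $q$. We allow $q=\pm\infty$.
\item $\op{Insert}(x)$ and $\op{Delete}(x)$, which lengthen or shorten the main array by one. They do not change which pockets are occupied.
\item $\op{Lend}(j)$, which fills the empty pocket $j$ with a key of the table's choice and shortens the main array by one.
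\item $\op{Recall}(j)$, which takes back the key in pocket $j$ and lengthens the main array by one.
\end{itemize}
All operations except \op{Search} are \emph{updates}. Pockets are used only while the main array is at least half full.

A \emph{flat table} keeps its main array in arbitrary order. Each operation scans the main array and all pockets, and makes $O(1)$ writes. A deleted key is replaced by the last key of the main array.

\paragraph{List labeling.}
In list labeling, the items of a list carry integer labels that increase along the list. An update inserts an item at a specified place or deletes an item, and reports all labels that change.

\begin{theorem}[\cite{Wil92}; see also \cite{BFGKM17}]\label{thm:label}
For every $M$, there is a deterministic list-labeling structure for at most $M$ items that uses labels in $[1,O(M)]$, occupies $O(M)$ words, is initialized in $O(M)$ time, and takes $O(\log^2 M)$ worst-case time per update.
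\end{theorem}

We need its labels and space to follow the current length of the list.

\begin{lemma}\label{lem:label}
A list of $k$ items can be given labels in $[1,O(k)]$ using a prefix of $O(k+1)$ words of memory, $O(1)$ further words per item, and $O(\log^3(k+2))$ worst-case time per update.
\end{lemma}

\begin{proof}
Cut the list into consecutive chunks of $1,2,4,\ldots$ items, with the last chunk possibly incomplete. Chunk $i$ uses its own instance of Theorem~\ref{thm:label}, with its own $O(2^i)$ labels and words. An update keeps the sizes correct by shifting one item across each later chunk boundary. Whenever chunk $i$ turns from empty to nonempty, we begin to initialize instance $i+1$. We spend $O(1)$ time on this per insertion, so the instance is ready before it is needed.
\end{proof}

\section{A Warmup Data Structure: $O(1)$ Moves with an External RAM}\label{sec:warm}

We first build a large table out of small ones, assuming an external RAM. Section~\ref{sec:fixed} will encode this RAM in the order of the keys. For a table of capacity $N$ built from tables of capacity $B$, the RAM holds:
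\begin{itemize}[nosep]
\item \emph{flags}, which are bits, and \emph{counters}, which are integers in $[0,2B]$;
\item $O(1)$ \emph{registers} of $O(\log N)$ bits;
\item \emph{links}, which form a partial matching on a set of designated slots called \emph{ports}. We can link two ports, unlink them, or look up the mate of a linked port.
\end{itemize}
Flags and counters have arbitrary contents before their first use. In this section, $n$ is the length of the main array of the large table.

\begin{theorem}\label{thm:warm}
There is a constant $c\ge2$ for which the following holds. Let $N$ be sufficiently large, let $b\ge\log^cN$ be an integer, and suppose that $B=b^8\le N/16$. For some $F=O(b^{6.5})$, there is a deterministic table of capacity $N$ with $\lfloor N/(8B)\rfloor$ pockets, built from tables of capacity $B$ with $3F+1$ pockets, called \emph{bins}. Each bin has a \emph{block} of $S=B+2F$ slots that begins with its main array, and only the last block may be incomplete. Moreover:
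\begin{enumerate}[label=(\alph*),nosep]
\item An operation makes $O(1)$ calls to bins, $O(1)$ accesses to counters, registers, and links, and $O(1)$ writes. It spends $O(\log N)$ further time, which includes reading flags. Serving one pocket access of a bin takes $O(1)$ RAM accesses and $O(\log N)$ time.
\item Pocket $j$ of the table is the last pocket of bin $j$. If $n>S$ and a key $x$ is stored in a bin, then that bin, denoted $\op{Bin}(x)$, can be computed in $O(\log N)$ time. This computation reads only flags and slots that lie in blocks and are not ports.
\item Each block owns $O(F)$ flags, $F$ counters, and $F$ ports. Between operations, its flags and counters are in use only if more than $B+F$ of its slots exist, and its ports are linked only if it is complete. One port of each block is never linked. Registers are in use only if $n>S$. If $n\ge N/2$, then the first $\lfloor N/(8B)\rfloor$ blocks are complete.
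\end{enumerate}
\end{theorem}

Fix a small constant $\eps$ with $1/\eps$ an integer, and set
\[
r=b^2,\qquad R=r/\eps,\qquad g=b^6/\eps,\qquad E=4g(\lceil\log N\rceil+9).
\]
Thus $B/r=\eps g$ and $B/R=\eps^2g$. Let $F$ be a sufficiently large constant multiple of $E$, and let $T=S+E/2$.

Maintenance is done by a background process, the \emph{balancer}, which runs in \emph{steps}. A step obeys the bounds in (a) and leaves the table consistent. Every update ends by running $K$ steps, for a large constant $K$.

\subsection{The layout}

There are $m$ bins. Bin $m$ is the \emph{tail}, and the others are \emph{regular}. Each bin has a sequence of \emph{positions}. Positions $1,\ldots,B$ are its main array, and position $B+j$ is its pocket $j$, for $j\le 2F+E$. The first $F$ pockets are its ports, the next $F$ are its \emph{cells}, and the next $E$ are \emph{floating}. Pocket $3F+1$ has no position; it is reserved for the owner as in (b).

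Bin $u$ uses the positions $1,\ldots,\ell(u)$, where the counter $\ell(u)$ is its \emph{load}. Each of these positions holds a key of the bin, except that a cell may be \emph{taken} to hold a key that is in no bin. A flag in the block records whether a cell is taken, and is cleared when its position comes into use.

Define $\dev(u)=|\ell(u)-T|$ for a regular bin, and $\dev(m)=\max\{0,\ell(m)-T\}$ for the tail. We will maintain
\begin{equation}\label{eq:dev}
\dev(u)\le E/4\qquad\text{for all }u.
\end{equation}
In particular, every regular bin has a complete block and between $B$ and $2B$ keys.

Block $u$ starts at slot $(u-1)S+1$ and holds the first $S$ positions of bin $u$. The blocks end at slot $\varphi=(m-1)S+\min\{\ell(m),S\}$. The remaining slots $\varphi+1,\ldots,n$ are the \emph{backyard}, which holds the occupied floating pockets in arbitrary order. We dedicate one port to each floating pocket and one to each backyard slot. A link between two such ports records that the pocket is stored in that slot.

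The backyard slides as $n$ changes, so its ports need names that do not depend on $m$. Slot $p$ uses the port named $(k\bmod 3,\ p\bmod 2^{k+1}E)$, where $k=\lfloor\log(1+p/S)\rfloor$. Every backyard slot satisfies $m<1+p/S\le2m+1$. Hence $k$ takes at most three consecutive values, and $m<2^{k+1}=O(m)$. The backyard is an interval of at most $mE$ slots. So its slots have distinct names, there are $O(mE)$ names, and a name can be converted back to a slot by trying the three values of $k$.

\paragraph{Changing a load.}
To make room in bin $u$, we add position $\ell(u)+1$ as follows.
\begin{itemize}[nosep]
\item If the position is floating, it is assigned slot $n+1$.
\item Otherwise $u$ is the tail and the position is slot $\varphi+1$. The floating pocket stored there, if any, is relocated to slot $n+1$.
\end{itemize}
If the new position is a pocket, we call \op{Lend} on it. The main array of the bin now has room for one \op{Insert} or \op{Recall}.

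Conversely, after a \op{Delete} or \op{Lend} on bin $u$, we remove position $\ell(u)$. If it is a pocket, we call \op{Recall} on it. Unless the vacated slot is slot $n$, we fill it by relocating the floating pocket in slot $n$.

These two procedures let us add a key to a bin or remove one. They also let us take a cell (make room, recall the cell, and write to it) and release a cell (lend to it, and remove a position). When several such changes are combined, removals come first, so the capacity is never exceeded.

\subsection{Computing the bin of a key}

Some keys are \emph{separators}. They are stored in taken cells, and they cut the remaining keys into \emph{runs}. Every run except the first begins with a separator. The \emph{size} of a run is its number of keys, not counting the separator, and may be zero. All keys of a run are stored in one bin. The first run always belongs to bin $1$.

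Each bin has $2R$ \emph{records}, each of which is \emph{free}, \emph{live}, or \emph{dead}. The runs of the bin correspond to its live records, and a live record has a counter for the size of its run. A dead record belonged to a run that has disappeared. We say that a bin \emph{holds} its live and dead records. Only the balancer changes which records are held.

The first run has label $0$. All other held records are items in the list of Lemma~\ref{lem:label}, with the live ones in the order of their runs. A label is \emph{live} if it belongs to a live record. Each live label stores the name of its record, and hence of its bin, in $O(\log N)$ flags.

\paragraph{The search tree.}
Consider a complete binary tree of height $\lceil\log N\rceil$ whose leaves are the labels. Its internal nodes are numbered in order, so that node $i$ lies between labels $i-1$ and $i$. A node is \emph{active} if it has a live label below it. Each active internal node has two flags that say which of its children are active. The flags of an inactive node are arbitrary.

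A \emph{fork} is a node with two active children. Fork $i$ takes the $i$-th cell of the array, and stores there the separator of the smallest live label in its right subtree. Equivalently, the separator of a run is stored at the lowest common ancestor of its label and the preceding live label.

\begin{claim}\label{cl:tree}
Given a key or a live label, we can find its run, the two adjacent runs, and their separators in $O(\log N)$ time, reading only flags and cells. A live label other than $0$ can be removed in one step. A label can be made live in one step, after $O(\log N)$ steps of preparation.
\end{claim}

\begin{proof}
Descend through active nodes. At a fork, compare the key with the separator stored there, or follow the given label. The last right turn and the last left turn at a fork give the separator of the run and the next separator. One more descent from each of these forks gives the adjacent runs.

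To remove label $a$, clear the flag that points toward $a$ at its lowest fork. Let $a^-$ and $a^+$ be the adjacent live labels. Of the two forks $\operatorname{lca}(a^-,a)$ and $\operatorname{lca}(a,a^+)$, the lower one ceases to be a fork and releases its cell. The higher one is $\operatorname{lca}(a^-,a^+)$ and receives the separator of $a^+$. If $a^+$ does not exist, we only release the cell of $\operatorname{lca}(a^-,a)$.

To make $a$ live, first write the name of its record at $a$, one flag per step. Then, in each step, find the lowest active ancestor $z$ of $a$. If some node strictly between $z$ and $a$ does not point only toward $a$, correct that node. Otherwise set the flag of $z$ toward $a$, and reverse the cell changes described above. The corrected nodes are inactive, so searches never see them. Updates may push $z$ higher, but they never write to an inactive node. Hence each ancestor is corrected at most once.
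\end{proof}

\paragraph{Maintaining the labels.}
The balancer keeps its private data, including the structure of Lemma~\ref{lem:label}, in flags. It reads a word in one step and writes a word in $O(\log N)$ steps.

After a list update, it applies the reported label changes to the tree one at a time. It handles the decreasing labels from left to right, and then the increasing labels from right to left. The labels stay strictly increasing along the list throughout, because after the first phase each item has the smaller of its old and new labels. To relabel a live record, the balancer prepares the new label. Then, if the record is still live, it adds the new label and removes the old one in a single step.

We choose $c$ so that creating or freeing a record, including all relabeling, takes $O(\log^cN)=O(b)$ steps.

\subsection{Key operations}

\paragraph{Queries.}
For $\op{Search}(q)$, find the run of $q$ and search its bin. If $q$ is a separator, also search the bin of the preceding run. The answers are the nearest keys among those returned and the adjacent separators. The function \op{Bin} only descends the tree and reads the name at the label.

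\paragraph{Insertions and deletions.}
An inserted key is added to the bin of its run. A deleted key that is not a separator is removed from its bin. Now suppose that the separator of a run $X$ is deleted. If $X$ is nonempty, its smallest key is found by a search in its bin, is removed from the bin, and becomes the separator. If $X$ is empty, we remove its label and mark its record dead. In every case we update the size counter.

\paragraph{Pockets.}
The operations $\op{Lend}(j)$ and $\op{Recall}(j)$ are forwarded to the last pocket of bin $j$, and they remove or add one position of that bin. They are used only when $n\ge N/2$. Then $m\ge n/(2B)\ge N/(4B)$, so bin $j$ is regular.

\subsection{Balancing the bins}

The \emph{class} of bin $u$ is $\lfloor\dev(u)/g\rfloor$. By \eqref{eq:dev} there are $O(\log N)$ classes. Each class has a circular doubly linked list of its bins, made of links, and a flag that says whether the list is empty. So a change in load costs $O(1)$ RAM accesses, and a bin of maximum class can be found in one step.

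The balancer also keeps two private binary heaps. They give a bin that holds the most records, and a regular bin that holds the fewest.

\paragraph{Dissolving a run.}
Let $X$ be a held record other than that of the first run. To \emph{dissolve} $X$, we repeatedly delete its separator and insert that key again, once per step, until $X$ is dead. Then we free $X$. The keys of $X$ end up in the preceding run, whose bin we do not control.

\paragraph{Carving a run.}
To \emph{carve} a run $X$ into a bin $w$, take a free record $Z$ of $w$, insert it into the list directly after $X$, and prepare its label. If $X$ is now empty or dead, free $Z$ again. Otherwise, remove the largest key of $X$ from its bin and make it the separator of the new run $Z$.

We then perform \emph{shifts}, one per step, with the first shift in the same step that creates the run. A shift adds the separator of $Z$ to bin $w$, and replaces it by the largest remaining key of $X$. We stop when a given quota of keys has left $X$, or when $X$ is empty or dead. In the latter case we dissolve $X$, unless it is the first run.

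The run $Z$ cannot die while shifts remain to be done. It is nonempty after every shift, and at most one update occurs before the next step.

\paragraph{Passing keys between bins.}
It is not enough to carve runs directly from one bin into another. The source may have only short runs, and the destination may have no room for their records. Making room would mean dissolving as many keys as we moved. We therefore route the keys through a \emph{relay} that holds few records. It can accept many short runs and give out a few long ones.

Below, the \emph{largest} or \emph{smallest} run of a bin is found by reading its size counters, one per step. Dead records count as size zero, and the first run is never chosen as the smallest.

\medskip\noindent\textbf{A pass of up to $k$ keys from bin $u$ to bin $v$.} Let the relay $w$ be a regular bin that holds the fewest records.
\begin{enumerate}[nosep]
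\item If $w=u$, set $k'=k$. Otherwise, go through the records held by $u$, continuing from where any earlier pass of this round stopped, and carve each one into $w$. Stop when $k$ keys have left $u$, or $R/2$ records have been handled, or no record remains. Let $k'$ be the number of keys that left $u$.
\item If $w\ne v$, repeatedly carve the largest run of $w$ into $v$, until $k'$ keys have left $w$. Then, while $v$ holds more than $R$ records, dissolve its smallest run.
\end{enumerate}

\medskip\noindent\textbf{A round of the balancer.} Choose a bin $u$ of maximum class. If its class is $0$, go directly to item 3.
\begin{enumerate}[nosep]
\item Suppose $\ell(u)>T$. If $\ell(m)\ge T$, \emph{open} a new empty tail. Make passes from $u$ to the tail until $g$ keys have been passed in total.
\item Suppose instead $\ell(u)<T$. Make passes from the tail to $u$ until $g$ keys have been passed in total. Before each pass, if the tail holds no records, \emph{close} it, so that the preceding bin becomes the tail. Stop early if $u$ becomes the tail.
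\item Do the following $17$ times: if the bin with the most records holds more than $r$, dissolve its smallest run.
\end{enumerate}

\medskip
Opening a bin initializes its records and its load, updates the heaps, and then increments $m$ and updates the class lists in one step. Closing reverses this. A tail with no records has no keys, so neither action changes $\varphi$.

\paragraph{The case of one bin.}
When $m=1$, there is one run and $\ell(1)=n$. We keep no tree, records, heaps, or class lists, and a flag in block $1$ tells \op{Bin} to return $1$. This flag and the registers are initialized whenever $n$ rises from $S$ to $S+1$. The balancer performs empty rounds until $\dev(1)\ge g$. Opening bin $2$ first initializes the omitted structures. Its last step sets the counters of bin $1$ and of the first run to $n$, and clears the flag.

Before closing bin $2$, when all runs belong to bin $1$, we merge each run into its predecessor. A merge takes one step: remove the label, add the separator to bin $1$, and add up the sizes. We then set the flag and unlink the class lists. Throughout a round that opens or closes bin $2$, we have $n>S$ by \eqref{eq:dev} and the next claim. In all cases, opening or closing a bin takes $O(Rb)$ steps.

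\paragraph{Analysis.}
A pass is meant to lower one load by $k'$ and raise another by $k'$, leaving the load of an intermediate relay unchanged. The \emph{noise} of a round is the total absolute value of all load changes beyond these intended ones. Let $\rho$ be the total number of held records, with $\rho=1$ when $m=1$.

\begin{claim}\label{cl:round}
Suppose that when a round begins,
\begin{enumerate}[label=(\roman*),nosep]
\item $\dev(u)\le E/4-2g$ for every bin $u$;
\item every bin holds at most $R$ records;
\item $\rho\le 2rn/B+r+1$.
\end{enumerate}
Then the round spans at most $\eps^2g$ updates and has noise at most $g/8$. Also, \eqref{eq:dev} holds throughout it, no bin runs out of records, and (ii) and (iii) hold when it ends.
\end{claim}

\begin{proof}
We follow the round up to its $\eps^2g$-th update, and show that it has ended by then. Hidden constants are independent of $\eps$ and $K$, and $N$ is large in terms of both. As long as the noise is at most $g/8$, each load stays within $2g$ of its initial value, so \eqref{eq:dev} holds. We may therefore assume \eqref{eq:dev} inductively. We show below that (ii) holds after each pass.

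\emph{The number of passes.} Two passes either meet the quota or handle all records of the source. A source that started with at least $B$ keys must meet the quota, since $B-\eps^2g>g$. A tail whose records have all been handled is closed, and the next tail has at least $B$ keys. So a round has at most four passes.

\emph{The relay.} A carving creates one record and frees one, unless it is cut short by the quota or is applied to the first run. We will see that each exception happens at most once in each of the two stages of a pass. Thus the passes raise $\rho$ by at most $16$, plus one while a carving is in progress. Updates lower $2rn/B$ by at most $2r\eps^2g/B=2\eps\le1$. So $\rho\le2rn/B+2r$ throughout the round. Since $n\le2mB$ and $m\ge2$ during a pass, the relay starts the pass with at most
\[
\frac{(4m+2)r}{m-1}\le10r
\]
records. After the first stage it holds at most $10r+R/2\le R$.

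\emph{The destination.} The at most $10r$ records with which the relay started contain at least $B/2$ keys throughout the pass. A scan of the counters overlaps only $O(R)$ updates. So each run chosen in the second stage has size at least
\[
B/(20r)-O(R)\ge\eps g/30
\]
when its counter is read. Every chosen run but the last is exhausted, so $O(1/\eps)$ runs are chosen. Once emptied, the first run regains only $O(\eps^2g)$ keys during this stage, so it is not chosen again.

The destination therefore holds at most $R+O(1/\eps)\le2R$ records, and $O(1/\eps)$ dissolutions restore (ii). The bin has at most $2B$ keys, so each dissolved run has size at most $3B/R=3\eps^2g$ when its counter is read. These sizes sum to $O(\eps g)$.

\emph{Steps and noise.} Each run dissolved in item 3 of the round has size at most $3B/r=3\eps g$ when read. Runs dissolved at the end of a carving are empty. Later insertions add at most $\eps^2g$ keys to all of these runs together. Hence all dissolutions move $O(\eps g)$ keys.

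There are at most $2g$ shifts. The round handles $O(R)$ records, each at a cost of $O(R+b)$ further steps, and $R(R+b)=o(g)$. So the round has at most $Cg$ steps, for an absolute constant $C$. Taking $K>C/\eps^2$ makes it end within $\eps^2g$ updates.

The noise is $O(\eps^2g)$ from updates, $O(Rb)$ from creating separators and from taking and releasing cells, and $O(\eps g)$ from dissolutions. For small enough $\eps$, this is at most $g/8$.

\emph{Restoring (iii).} If item 3 frees $17$ records, then $\rho-2rn/B$ has not increased during the round. Otherwise, at some moment of item 3, every bin holds at most $r$ records. At that moment $\rho\le mr\le rn/B+r$. Afterward $\rho$ does not increase, and $2rn/B$ falls by at most $1$.
\end{proof}

\begin{claim}\label{cl:cups}
Conditions (i)--(iii) hold at the beginning of every round.
\end{claim}

\begin{proof}
Let $\Phi=\sum_{u\le m}2^{\dev(u)/g}$. We show by induction that $\Phi\le128N$ between rounds. This gives $\dev(u)\le g(\log N+7)$, which implies (i). Claim~\ref{cl:round} then gives (ii) and (iii) for the next round.

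Let $D$ be the maximum deviation when a round begins. If $D<5g$, then every deviation is at most $7g$ when it ends, and $\Phi\le128N$.

Now suppose $D\ge5g$, and let $\nu_v$ be the noise at bin $v$. The chosen bin $u$ has deviation greater than $D-g$. Its deviation falls by at least $g-\nu_u$, or becomes zero if it turns into the tail in item 2. A tail that receives keys ends with deviation at most $2g$, so its term is at most $4$. Every other deviation rises by at most $\nu_v$. This includes bins that change status: a tail is made regular only after its load reaches $T$, and turning a bin into the tail cannot raise its deviation. Since $2^t\le1+t$ for $t\in[0,1]$, the change in $\Phi$ is at most
\[
2^{D/g}\sum_v\frac{\nu_v}{g}-\frac12\cdot2^{(D-g)/g}+4\;\le\;-\frac18\cdot2^{D/g}+4\;\le\;0.\qedhere
\]
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
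Claims~\ref{cl:round} and~\ref{cl:cups} show that \eqref{eq:dev} always holds and that a free record is always available. So the procedures above are well defined, and they give (a) and (b).

It remains to place the RAM and the taken cells. Labels are $O(\rho)=O(mR)$. The ancestors of label $0$ have $O(\log N)$ flags in total, which we keep in block $1$. Every other ancestor of a label $a$ has number less than $2a$, and no fork has a number larger than the largest live label.

Apart from the flags that mark cells as taken, all our data therefore lies in a constant number of arrays. At any time we use only a prefix of each, amounting to $O(mR\log N)$ flags, $O(mR)$ counters and cells, and $O(mE)$ ports. We interleave these arrays and assign their entries to the blocks in order, skipping one port per block. Links are removed as soon as they are no longer needed.

If $F/E$ is large enough, everything in use lies in the first $\max\{1,\lfloor m/2\rfloor\}$ blocks. For $m\ge2$, these belong to regular bins. For $m=1$, none of it is used unless $n>S$. In particular, shrinking the tail never destroys RAM that is in use or removes a taken cell. This proves (c).
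\end{proof}

\section{A Bounded-Size Dictionary with an Encoded RAM}\label{sec:fixed}

We now remove the external RAM, except for a few registers.

\begin{theorem}\label{thm:fixed}
Let $N$ be a sufficiently large power of two. There is a deterministic dictionary that stores any $n\le N$ keys in $n$ slots, together with $O(\log N)$ external bits. Each operation takes $O(\log N)$ time and each update makes $O(1)$ moves, in the worst case.

While $n=N$, the dictionary can also store a \emph{message} of $O(\log N)$ bits for its user. The message can be read in $O(\log N)$ time without the external bits, and rewritten in $O(\log N)$ time with $O(1)$ moves.
\end{theorem}

\subsection{The full construction}

We apply Theorem~\ref{thm:warm} twice. The \emph{upper table} has capacity $N$ and parameter $b_1=\lceil\log^cN\rceil$. Its bins are \emph{lower tables}, which have capacity $B_1=b_1^8$ and are themselves given by Theorem~\ref{thm:warm}, with parameter $b_2=\lfloor\log^{1/8}N\rfloor$. The bins of a lower table are flat tables of capacity $B_2=b_2^8\le\log N$, which we call \emph{leaves}. Subscripts $1$ and $2$ on other parameters refer to the two applications.

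For large $N$, the hypotheses hold in both applications. In particular, $\log^cB_1=(\log\log N)^{O(1)}\le b_2$. A lower table offers
\begin{equation}\label{eq:room}
\lfloor B_1/(8B_2)\rfloor=\Omega(b_1^{7.5})=\omega(F_1)
\end{equation}
pockets, which is more than the upper table needs. Pocket $j$ of a lower table is the last pocket of its $j$-th leaf. Thus a call to a leaf touches at most one pocket that is managed by the upper table.

The registers of the upper table are the external bits. The slot contents and RAM contents seen by these tables form the \emph{logical state}. We next describe the \emph{physical layout} that represents it.

\subsection{Encoding the RAM}

\paragraph{Flags and counters.}
A leaf does not care about the order of its main array. Suppose that this array is full. We cut its first half into pairs, each of which encodes a bit according to whether it is in increasing order. We cut its second half into groups of $b_2$ slots, each of which encodes a \emph{digit} in base $b_2$ by the position of its minimum. A bit is read in $O(1)$ time and a digit in $O(b_2)$ time. Whatever keys a pair or group contains, one swap gives it any desired value.

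A leaf thus provides $\Omega(b_2^8)$ bits and $\Omega(b_2^7)$ digits, and a number of $O(\log\log N)$ bits takes $O(1)$ digits. The block of the leaf owns $O(F_2)=O(b_2^{6.5})$ flags, counters, and ports, so all of these fit. A link of a lower table is stored by writing the number of its mate for each of the two ports. The registers of a lower table are stored in its first leaf.

In addition, each leaf stores one flag and one counter for the upper table. By \eqref{eq:room}, the first $\lfloor B_1/(8B_2)\rfloor$ leaves of a lower table supply all flags and counters owned by its upper block. By Theorem~\ref{thm:warm}(c), each of these items lies in a full leaf whenever it is in use. Its address is computed in $O(1)$ time.

\paragraph{Links of the upper table.}
These links need $\Theta(\log N)$ bits, and we store them by partner swaps. In the physical layout, two linked ports of the upper table hold each other's logical keys. An unlinked port holds its own. Apart from this and the reordering within leaves, the physical and logical layouts agree. From now on, ``port'' means a port of the upper table.

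\begin{claim}\label{cl:home}
Given a port, we can find its mate (if it has one) and its logical key in $O(\log N)$ time, using only $n$ and the physical layout.
\end{claim}

\begin{proof}
If $n\le S_1$, there are no links. Otherwise, let $y$ be the key physically stored in the given port. Logically, $y$ lies in some port, which is some pocket $j$ of some lower table $u$. We call this port the \emph{home} of $y$.

We find $u$ by evaluating $\op{Bin}(y)$ in the upper table. Since pocket $j$ of table $u$ is the last pocket of its $j$-th leaf, we find $j$ by evaluating $\op{Bin}(y)$ in table $u$. The second call is valid because a lower table with an occupied pocket has a full main array.

By Theorem~\ref{thm:warm}(b), these calls read only flags and cells. Flags are pairs in leaves. Cells of the upper table are not ports, and cells of a lower table lie in its main array. So nothing that we read has been displaced by a link, and each read takes $O(1)$ time.

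If the home of $y$ is the given port, then the port is unlinked and its logical key is $y$. Otherwise, the home of $y$ is the mate, and the logical key is the one physically stored there.
\end{proof}

This claim is the reason the construction is not circular. Finding a key may require following links, but finding the home of a key never does.

\paragraph{Applying an update.}
In the middle of an update, the logical state may be inconsistent, and then Claim~\ref{cl:home} would not apply. As in \cite{BKZ25}, we first simulate the whole update and record its writes in a journal. A read checks the journal, and otherwise decodes the unchanged physical layout. The decoding itself ignores the journal. The logical order within each leaf is taken to be its physical order at the start of the update.

\begin{claim}\label{cl:commit}
A journal of $O(1)$ writes that leads to a consistent logical state can be applied with $O(1)$ moves in $O(\log N)$ time.
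\end{claim}

\begin{proof}
Call a port \emph{affected} if its logical key or its link changes, or if it is the old or new mate of such a port. Call a pair or group in a leaf \emph{affected} if one of its keys or its value changes. There are $O(1)$ affected objects. Before writing anything, we determine their new logical contents from the journal and the old layout.

We then perform the journal's writes to slots other than ports. Into each affected port we write the new logical key of its new mate, or its own if it has no mate. Finally, we correct each affected pair or group with at most one swap. The last step is needed only in leaves that are full both before and after the update. Indeed, an update changes lengths by only $O(1)$, so Theorem~\ref{thm:warm}(c) shows that no other leaf holds RAM that is in use afterward.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
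An operation makes $O(1)$ calls to lower tables, and hence $O(1)$ calls to leaves. It makes $O(1)$ logical writes in all. The journal therefore has constant size, and Claim~\ref{cl:commit} bounds the moves.

A call to a leaf scans $B_2$ slots. It also accesses $O(F_2)$ pockets managed by its lower table, at a cost of $O(b_2+\log B_1)=O(b_2)$ each. This takes $O(B_2)=O(\log N)$ time. Finally, it accesses at most one pocket managed by the upper table, which takes $O(\log N)$ time by Claim~\ref{cl:home}.

Outside the leaves, the operation makes $O(1)$ accesses to counters, registers, links, and pockets, each in $O(\log N)$ time. It also makes $O(\log N)$ reads of flags and cells, each in $O(1)$ time. The total is $O(\log N)$.

For the message, let $Q=\lceil\sqrt N\rceil$ and write the message as $O(1)$ numbers in $[1,Q]$. When $n=N$, there are $\omega(Q)$ complete upper blocks, each with a port that the table never links. Give each number its own family of such ports, numbered $0,\ldots,Q$. We store the value $v$ by linking port $0$ of the family to port $v$. Claims~\ref{cl:home} and~\ref{cl:commit} give the stated costs. Other updates preserve these links, as they do all others, provided that the dictionary is full again when the journal is applied.
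\end{proof}

\section{Dynamic Resizing}

It remains to remove the capacity $N$ and the external bits. We use segments of doubly exponential size, as in \cite{Fre83}, and let each segment store the external bits of the next.

\paragraph{The segments.}
Let $N_i=2^{2^i}$, and let $i_0$ be a large constant. Cut the array into consecutive segments of $N_{i_0},N_{i_0+1},\ldots$ slots. All nonempty segments except the last are full, so $n$ determines the number of keys in each. There is no constraint on which keys go in which segment.

The first segment is a flat table. For $i>i_0$, segment $i$ is the dictionary of Theorem~\ref{thm:fixed} with capacity $N_i$. Its $O(\log N_i)=O(\log N_{i-1})$ external bits are stored as the message of segment $i-1$, which is full whenever segment $i$ is nonempty. The first segment stores its message in pairs, of which it has enough if $i_0$ is large. When a segment becomes empty, we erase the message that holds its bits.

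\paragraph{Supporting queries.}
We search every nonempty segment and combine the answers. To search segment $i$, we first read the message of segment $i-1$. This does not require the external bits of segment $i-1$, so no further messages are read.

\paragraph{Supporting updates.}
An insertion goes to the segment that contains slot $n+1$. A deletion from the last nonempty segment is performed there directly. To delete a key $x$ from an earlier segment, we remove the largest key $z$ of the last segment, and then delete $x$ and insert $z$ in the earlier one. All these changes, together with the changes to messages, go into a single journal. Every segment that holds a message is full again when the journal is applied.

\paragraph{Putting the pieces together.}
Let $k$ be the index of the last segment involved in an operation. If $k=i_0$, the operation has constant cost. Otherwise $n\ge N_{k-1}$, so $\log N_k=O(\log n)$. A search takes time
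\[
\sum_{i\le k}O(\log N_i)=\sum_{i\le k}O(2^i)=O(\log n).
\]
An update adds $O(1)$ operations on segments and $O(1)$ message writes. These take $O(\log n)$ time and $O(1)$ moves in total. The parameters of segment $i$ are computed from $i$ in $O(\log N_i)$ time, so nothing other than $n$ and the array is kept between operations. This proves Theorem~\ref{thm:main}. \qed

\end{document}
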